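# The virtually cyclic dimension of groups acting on weakly systolic complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ act with finite stabilisers on a finite-dimensional weakly systolic complex, not assumed locally finite. We show that a classifying space for the virtually cyclic subgroups of $G$ is obtained from any classifying space for proper actions by attaching cells of dimension at most $3$, and we prove matching lower bounds. For actions on $d$-dimensional systolic complexes this gives the optimal bound $\max\{3,d\}$, improving a theorem of Osajda and Prytuła.

## 1. Introduction

For a family $\mathcal F$ of subgroups of $G$, a model for $E_{\mathcal F}G$ is a $G$-CW-complex whose $H$-fixed set is contractible for $H\in\mathcal F$ and empty otherwise. Its least possible dimension is $\mathrm{gd}_{\mathcal F}G$, and $\mathrm{cd}_{\mathcal F}G$ is the corresponding Bredon cohomological dimension. By [LM, Theorem 0.1],
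$$\mathrm{cd}_{\mathcal F}G\le \mathrm{gd}_{\mathcal F}G\le\max\{3,\mathrm{cd}_{\mathcal F}G\}.\tag{1}$$
We write fin and vc for the families of finite and of virtually cyclic subgroups. Actions are simplicial, and *proper* means only that vertex stabilisers are finite. Actions on trees are without inversions.

### Previous results

Osajda and Prytuła [OP, Theorem C] proved that if $G$ acts properly on a *uniformly locally finite systolic* complex of dimension $d$, then
$$\mathrm{gd}_{\rm vc}G\le d+1\ \text{ for } d\le3,\qquad \mathrm{gd}_{\rm vc}G\le d\ \text{ for } d\ge4 .$$
To my knowledge this has not been improved. Their argument also gives $\mathrm{gd}_{\rm vc}G\le\max\{4,\mathrm{gd}_{\rm fin}G\}$.

The $4$ arises because they write the commensurator of a cyclic subgroup as a union of finitely generated subgroups, which costs one dimension. These commensurators need not be finitely generated, even for cocompact actions in dimension $3$. Huang and Prytuła [HP, Proposition 9.1] give an example in a lattice in a product of trees, and such lattices are virtually systolic by [EP].

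Related bounds are known for hyperbolic groups [JL, LW], for CAT(0) groups [Lü], and for many groups with $\mathrm{cd}_{\rm fin}=2$ [De].

### New results

Weakly systolic complexes [Os, CO] include all systolic complexes. The groups acting geometrically on them also include all CAT($-1$) cubical groups, some of which are not systolic.

**Theorem 1.** *Let $G$ act properly on a finite-dimensional weakly systolic complex.*

1. *A model for $E_{\rm vc}G$ is obtained from any model for $E_{\rm fin}G$ by attaching cells of dimension at most $3$. Thus $\mathrm{gd}_{\rm vc}G\le\max\{3,\mathrm{gd}_{\rm fin}G\}$.*
2. *If $G$ contains $\mathbb Z^2$, or if $\mathrm{cd}_{\rm fin}G\ge3$, then*
$$\mathrm{gd}_{\rm vc}G=\mathrm{cd}_{\rm vc}G=\max\{3,\mathrm{gd}_{\rm fin}G\}.$$
3. *If $G$ is not virtually cyclic and contains neither $\mathbb Z^2$ nor an infinite locally finite subgroup, then $\mathrm{cd}_{\rm vc}G=\max\{2,\mathrm{cd}_{\rm fin}G\}$.*

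This determines $\mathrm{cd}_{\rm vc}G$ in terms of $\mathrm{cd}_{\rm fin}G$ whenever $G$ has no infinite locally finite subgroup. It therefore covers all torsion-free groups as above and, by [CO, Theorem C], all subgroups of groups acting properly and cocompactly.

**Corollary 2.** *Let $G$ act properly on a $d$-dimensional complex that is either systolic, or weakly systolic and locally finite. Then*
$$\mathrm{gd}_{\rm vc}G\le\max\{3,d\}.$$
*For every $d\ge2$, equality is attained by a systolic group.*

Compared with [OP], the bound for $d=3$ drops from $4$ to $3$, local finiteness is removed, and the class of complexes is larger. The proof rests on the following description of the whole commensurator
$$N_G[h]=\{g\in G: g\langle h\rangle g^{-1}\cap\langle h\rangle\neq1\}.$$

**Theorem 3.** *Let $G$ be as in Theorem 1, let $h\in G$ have infinite order, and put $N=N_G[h]$. At least one of the following holds.*

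(a) *$N$ acts on a tree with all stabilisers commensurable with $\langle h\rangle$.*

(b) *There is a homomorphism $\rho:N\to D_\infty$, with $\rho(h)$ of infinite order, whose kernel acts on a tree with finite stabilisers.*

We also need axes in the absence of local finiteness. Write $|xy|$ for the distance between vertices in the $1$-skeleton.

**Theorem 4.** *Let $h$ be an automorphism of a $d$-dimensional weakly systolic complex that stabilises no simplex. Then there are integers $m\ge1$ and $1\le k\le d$, and vertices $(v_i)_{i\in\mathbb Z}$, with $hv_i=v_{i+m}$ and $|v_iv_j|=\lceil|i-j|/k\rceil$ for all $i,j$.*

Invariant "thick geodesics" of this kind were found by Elsner [El] in uniformly locally finite systolic complexes. The preprint [La] treats uniformly locally finite weakly systolic complexes. Our proof uses neither result.

## 2. Preliminaries

A connected flag complex $X$ is *weakly systolic* if the following holds for every vertex $o$, every $n\ge0$ and every nonempty clique $\sigma$ in the sphere $S_{n+1}(o)$: the vertices of $S_n(o)$ adjacent to all of $\sigma$ form a nonempty clique. Balls in such a complex are convex [CO, Theorem A].

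From now on $X$ is weakly systolic of dimension $d<\infty$. Write $x\sim y$ if $|xy|=1$, and $x\simeq y$ if $|xy|\le1$. Let $I(x,y)$ be the set of vertices on geodesics from $x$ to $y$. Sets of vertices are regarded as induced subgraphs. A *hole* is an induced cycle of length at least $4$, and a graph without holes is *chordal*.

A *height function* is either $f(x)=|ox|$ for a vertex $o$, or $f(x)=\lim_{T\to\infty}(|x\,r(T)|-T)$ for a geodesic ray $r$. Put
$$\pi_f(x)=\{y\sim x: f(y)<f(x)\},$$
and write $\pi_o$ in the first case. Height functions have the following properties.

- **(W1)** $\pi_f(x)$ is a clique.
- **(W2)** If $f$ is constant on a clique $\sigma$ with at least two vertices, then $\bigcap_{x\in\sigma}\pi_f(x)\ne\emptyset$.
- **(W3)** $f\le\max\{f(x),f(y)\}$ on $I(x,y)$.
- **(W4)** If $f(y)<f(x)$, then $\pi_f(x)$ meets $I(x,y)$.

For distance functions, (W1)–(W3) follow from the definition and the convexity of balls. For a ray, $f$ is bounded above by each function $|\cdot\,r(T)|-T$, and agrees with it on any given finite set when $T$ is large. So (W1)–(W3) pass to $f$.

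For (W4), induct on $|xy|$. Let $x'\in I(x,y)$ be adjacent to $x$. By (W3) we may assume $f(x')=f(x)$. Induction gives $x''\in\pi_f(x')\cap I(x',y)$, and (W2) gives $w\in\pi_f(x)\cap\pi_f(x')$. By (W1), $w\simeq x''$, so $w\in I(x,y)$.

We will often use the following special case of (W1).

- **(Q)** If $x\not\simeq y$, and $z,z'$ are both within distance $1$ of both $x$ and $y$, then $z\simeq z'$.

For systolic complexes the next lemma appears in [OPz].

**Lemma 5.** *For vertices $u,v$ and $0\le i\le|uv|$, the slice $S=\{x\in I(u,v):|ux|=i\}$ is connected and chordal.*

*Proof.* The slice is an intersection of two balls, so it is convex and hence connected. Suppose it has a hole. Choose a shortest hole $Z$ and a vertex $o\in Z$ so that $\sum_{x\in Z}|ox|$ is minimal.

Take consecutive vertices $x_0,x_1,x_2$ of $Z$ with $|ox_1|$ maximal and $|ox_0|<|ox_1|$. By (W1), $|ox_2|=|ox_1|$. By (W2) there is $w\in\pi_o(x_1)\cap\pi_o(x_2)$. It lies in $S$ by convexity, and $w\notin Z$ because $Z$ contains no triangle. By (W1), $w\sim x_0$.

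We claim that $w$ is adjacent to all of $Z$. Otherwise take a maximal arc of non-neighbours of $w$ in $Z$. Together with its two flanking vertices and $w$, it forms a hole no longer than $Z$. By minimality of length, this hole is $Z$ with $x_1$ replaced by $w$. That contradicts minimality of the sum.

Let $x_3$ follow $x_2$ on $Z$. By (W2) there are $y,y'\in\pi_u(w)$ with $y\sim x_0,x_1$ and $y'\sim x_2,x_3$. By (W1), $y\simeq y'$. The neighbours of $y$ in $S$ lie in the clique $\pi_v(y)$, so $y\not\simeq x_2$. Likewise $y'\not\simeq x_1$. But $x_1$ and $y'$ are both within distance $1$ of $y$ and of $x_2$, contradicting (Q). ∎

## 3. Proof of Theorem 4

For $m,k\ge1$, an *$(m,k)$-track* is a sequence of vertices $(v_i)_{i\in\mathbb Z}$ with $hv_i=v_{i+m}$, and with $v_i\simeq v_j$ whenever $|i-j|\le k$. Its *ratio* is $m/k$. Every track satisfies
$$|v_iv_j|\le\lceil|i-j|/k\rceil.\tag{2}$$
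Tracks with $k=1$ exist because $X$ is connected. The next lemma turns a minimal shortcut into a track of smaller ratio.

**Lemma 6.** *Let $(v_i)$ be an $(m,k)$-track and let $n\ge0$. Suppose that equality holds in (2) whenever $|i-j|\le nk$, and that $|v_0v_{nk+1}|\le n$. If $m',k'$ are positive integers with $m'>n$ and $k'm-m'k=1$, then there is an $(m',k')$-track.*

*Proof.* **Step 1: a path along the shortcut.** We construct vertices $w_j$, $j\ge0$, with $w_0=v_0$ and $w_j=v_{jk+1}$ for $j\ge n$, such that
$$w_j\simeq w_{j+1},\qquad w_j\simeq v_i\ \text{ for } jk-k<i\le jk+k.\tag{3}$$
For $n\le1$ the prescribed vertices already satisfy (3).

Let $n\ge2$. Then $|v_0w_n|=n$. Otherwise $v_{nk+1}$ and $v_{(n-1)k}$ would both lie in the clique $\pi_{v_0}(v_{nk})$, although they are at distance $2$.

For $1\le j\le n$, the clique $Q_j=\{v_i:(j-1)k<i\le jk\}$ lies in $S_j(v_0)$. In particular $Q_n\cup\{w_n\}$ is a clique in $S_n(v_0)$. Suppose $1\le j<n$ and $Q_{j+1}\cup\{w_{j+1}\}$ is a clique in $S_{j+1}(v_0)$. Choose $w_j\in S_j(v_0)$ adjacent to all of it. Then $Q_j\cup\{w_j\}$ lies in $\pi_{v_0}(v_{jk+1})$, so it is again a clique. Downward induction gives (3).

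**Step 2: the new sequence.** For $j\ge0$ and $p=sm+jk$ with $s\in\mathbb Z$, put $z(p,j)=h^sw_j$. Step 1 gives:

- (i) $z(p,j)\simeq v_i$ for $p-k<i\le p+k$.
- (ii) $z(p,j)\simeq z(p+k,j+1)$. Also $z(p,0)=v_p$, and $z(p,j)=v_{p+1}$ for $j\ge n$.
- (iii) Consequently $|v_{p-lk}\,z(p,j)|\le l$ for $l\ge j$, and $|z(p,j)\,v_{p+(n-j)k+1}|\le n-j$ for $j\le n$.

Every integer $i$ is uniquely of the form $sm'+jk'$ with $0\le j<m'$. Put $v'_i=h^sw_j=z(p,j)$. Then $hv'_i=v'_{i+m'}$ and $mi=m'p+j$.

Let $0<i'-i\le k'$, and write $z=v'_i=z(p,j)$ and $z'=v'_{i'}=z(p',j')$. We must show that $z\simeq z'$. We have
$$0<m'(p'-p)+(j'-j)\le m'k+1,\qquad |j'-j|<m',$$
so there are three cases.

*Case 1: $p\le p'<p+k$.* We prove $z(p,j)\simeq z(p',j')$ for all $j,j'$ for which these vertices are defined. If $p=p'$, assume by symmetry that $j\le j'$.

If $j'=0$ or $j'\ge n$, use (i) and (ii). Otherwise let $o=v_{p'-j'k}$. Since $j'k+1\le nk$, we have $|o\,v_{p'+1}|=j'+1$. By (iii), $|oz'|\le j'$. Also $|oz|\le j'$: for $p=p'$ this is (iii), and for $p<p'$ it follows from $z\simeq v_{p'-k}$. By (i), both $z$ and $z'$ therefore lie in the clique $\pi_o(v_{p'+1})$.

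*Case 2: $p'=p+k$ and $j'\le j+1$.* If $j'=j+1$, or $j'=0$, or $j\ge n$, use (i) and (ii). So assume $1\le j'\le j<n$, and put
$$x=z(p,j'-1),\qquad y=z(p',j+1).$$
By Case 1 and (ii), both $z$ and $z'$ are within distance $1$ of $x$ and of $y$.

Suppose $x\simeq y$. Put $a=p-(j'-1)k$ and $n'=n-j+j'-1<n$. Then (iii) gives
$$|v_av_{a+n'k+1}|\le(j'-1)+1+(n-j-1)=n'.$$
This contradicts the hypothesis, since $n'k+1\le nk$. Hence $x\not\simeq y$, and (Q) gives $z\simeq z'$.

*Case 3: $p'=p+k+1$, $j'=0$ and $j=m'-1$.* Here $j\ge n$, so $z=v_{p+1}\simeq v_{p+k+1}=z'$. ∎

*Proof of Theorem 4.* Call a track *reduced* if $\gcd(m,k)=1$ and any $k+1$ consecutive terms are distinct. A reduced track has $k\le d$.

We first show, by induction on $m$, that for every track there is a reduced track of no larger ratio. If $e=\gcd(m,k)>1$, pass to the $(m/e,k/e)$-track $(v_{ei})$. So suppose $e=1$ and, after shifting indices, $v_0=v_b$ with $0<b\le k$. Then $m\ge2$, since otherwise $\{v_0,\dots,v_{b-1}\}$ would be an $h$-invariant clique.

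Replace the term $v_{sm+1}$ by $v_{sm}$ for every $s$. The result is still a track. Indeed, $v_0\simeq v_i$ for all original terms with $|i|\le k$, and $v_0=v_b\simeq v_{k+1}$. Now $v_0=v_1$. Choose $1\le m'<m$ and $k'\ge 1$ with $k'm-m'k=1$. Lemma 6 with $n=0$ gives an $(m',k')$-track, and $m'/k'<m/k$. This completes the induction.

The ratios of reduced tracks lie in $\frac1{d!}\mathbb Z_{>0}$. Hence some reduced track has the least ratio among all tracks. We claim that equality always holds in (2) for this track.

If not, take a strict inequality with the smallest difference of indices. After shifting, it reads $|v_0v_b|\le n$, where $b=nk+r$ and $1\le r\le k$. Since the track is reduced, $n\ge1$.

Suppose $r\ge2$. Then $|v_0v_{nk+1}|=n+1$, so $v_b$ and $v_{(n-1)k+1}$ lie in the clique $\pi_{v_0}(v_{nk+1})$. Their indices differ by $k+r-1$, which is strictly between $k$ and $b$. This contradicts the choice of $b$.

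So $r=1$. As $\gcd(m,k)=1$, Lemma 6 gives a track of smaller ratio, a contradiction. ∎

In particular, the translation length $\tau(h)=\lim_n|x\,h^nx|/n$ satisfies
$$\tau(h)=m/k\in\tfrac1{d!}\mathbb Z_{>0}.\tag{4}$$

## 4. The axes of all powers of $h$

Fix an automorphism $h$ stabilising no simplex, and put $\tau=\tau(h)$. An *axis* is a sequence of vertices $(\alpha(t))_{t\in\mathbb Z}$ such that, for some $n\ge1$ with $n\tau\in\mathbb Z$,
$$\alpha(t)\simeq\alpha(t+1),\qquad h^n\alpha(t)=\alpha(t+n\tau)\quad\text{for all }t.$$
The integer $n$ may depend on $\alpha$, but finitely many axes always have a common $n$. Axes are geodesics, because $|x\,h^qx|\ge q\tau$ for all $x$ and all $q\ge1$. They exist by Theorem 4: take $\alpha(t)=v_{tk}$.

The next definitions are modelled on the Peierls barrier and Mather's pseudometric in Lagrangian dynamics [Ma]. For axes $\alpha,\beta$ put
$$a(\alpha,\beta)=\min_{s,t}\big(|\alpha(s)\beta(t)|-(t-s)\big),\qquad \delta(\alpha,\beta)=a(\alpha,\beta)+a(\beta,\alpha).$$
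The integer being minimised is bounded below, since $|\alpha(t)\beta(t)|$ is periodic. It does not increase when $t$ increases or $s$ decreases, and it is unchanged when $n\tau$ is added to both. So the minimum is attained whenever $t-s$ is large enough.

It follows that $a$ satisfies the triangle inequality. Thus $\delta$ is an integer-valued pseudometric, and it is unchanged by shifting parameters. For the height functions $b_\alpha^\pm(x)=\lim_{T\to\infty}(|x\,\alpha(\pm T)|-T)$ we obtain
$$b^-_\alpha(\beta(t))=a(\alpha,\beta)+t,\qquad b^+_\alpha(\beta(t))=a(\beta,\alpha)-t.\tag{5}$$
Also $b_\alpha^-+b_\alpha^+\ge0$ everywhere.

Let $Y$ be the graph whose vertices are the classes $[\alpha]$ of axes under the relation $\delta=0$. Two classes are adjacent if $\delta=1$.

Call $\alpha$ and $\beta$ *synchronous* if $a(\alpha,\beta)=a(\beta,\alpha)=0$. Axes in the same class become synchronous after a shift. Replacing an axis by a synchronous one changes no value of $a$. Synchronous axes also have the same functions $b^\pm$: by (5), $b^\pm_\alpha(x)\le|x\,\beta(\pm T)|-T$, and symmetrically. Hence the *layers*
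$$L_t(\alpha)=\{x: b^-_\alpha(x)=t,\ b^+_\alpha(x)=-t\}$$
depend only on $[\alpha]$, up to a shift of the index.

**Lemma 7.** *Each layer $L_t(\alpha)$ is connected and chordal. Each of its vertices is $\alpha'(t)$ for an axis $\alpha'$ synchronous with $\alpha$. The bipartite graph formed by the edges between $L_t(\alpha)$ and $L_{t+1}(\alpha)$ is connected.*

*Proof.* The layer is the increasing union, over large $T$, of the slices of $I(\alpha(-T),\alpha(T))$ through $\alpha(t)$. So Lemma 5 gives the first claim.

Given $x\in L_t(\alpha)$, let $T$ be a large multiple of $n\tau$. Take a geodesic from $\alpha(-T)$ to $\alpha(T)$ through $x$, and extend it periodically using $h^{2T/\tau}$. The resulting axis $\alpha'$ has $\alpha'(T)=\alpha(T)$. So $a(\alpha,\alpha')$ and $a(\alpha',\alpha)$ are at most $0$, and hence both vanish.

In particular, every vertex of $L_{t+1}(\alpha)$ has a neighbour in $L_t(\alpha)$. By (W2) for $b^+_\alpha$, adjacent vertices of $L_t(\alpha)$ have a common neighbour with $b^+_\alpha=-t-1$. This neighbour lies in $L_{t+1}(\alpha)$, because $b^-_\alpha+b^+_\alpha\ge0$. The last claim follows. ∎

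Given a *base axis* $\alpha$, write $b^\pm=b_\alpha^\pm$, and define the *position* of a vertex by
$$P(x)=(b^-(x),-b^+(x)).$$
By (5), $P(\beta(t))=P(\beta(0))+(t,t)$ for every axis $\beta$, and the first coordinate exceeds the second by $\delta(\alpha,\beta)$. We have the following propagation rule.

- **(P)** Let $x\sim y$ have positions $(r,s)$ and $(r+1,s+1)$, and let $z$ have position $(r,s+1)$. Then $z\sim x$ if and only if $z\sim y$.

Indeed, if $z\sim x$ then $z,y\in\pi_{b^+}(x)$, and if $z\sim y$ then $z,x\in\pi_{b^-}(y)$. In both cases (W1) applies.

For an axis $\beta$, define the clique
$$Z_t(\beta)=\pi_{b^+}(\beta(t))\cap\pi_{b^-}(\beta(t+1)).$$
It consists of the common neighbours of $\beta(t)$ and $\beta(t+1)$ with position $P(\beta(t))+(0,1)$.

**Lemma 8.** *Let $D=\delta(\alpha,\beta)\ge1$. There is an axis $\gamma$ with $\gamma(t)\in Z_t(\beta)$ for all $t$. Every such axis satisfies $\delta(\alpha,\gamma)=D-1$ and $\delta(\gamma,\beta)=1$. Consequently $Y$ is connected and $\delta$ is its graph metric.*

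*Proof.* Write $Z_t=Z_t(\beta)$. Let $x=\beta(1)$, and let $w$ be the vertex of $\alpha$ with $b^-(w)=b^-(x)-1$. Then $b^+(w)=b^+(x)+1-D\le b^+(x)$. By (W4) there is $z_0\in\pi_{b^-}(x)\cap I(x,w)$. By (W3), $b^+(z_0)\le b^+(x)<b^+(\beta(0))$. By (W1), $z_0\simeq\beta(0)$. Thus $z_0\in Z_0$.

Given $z_t\in Z_t$, use (W2) to choose
$$z_{t+1}\in\pi_{b^+}(z_t)\cap\pi_{b^+}(\beta(t+1)).$$
By (W1), $z_{t+1}\simeq\beta(t+2)$. Moreover $b^-(z_{t+1})\le b^-(z_t)+1<b^-(\beta(t+2))$. So $z_{t+1}\in Z_{t+1}$.

Take a common $n$ for $\alpha$ and $\beta$, so that $h^nZ_t=Z_{t+n\tau}$. The vertices $h^{-qn}z_{qn\tau}$, $q\ge0$, lie in the finite set $Z_0$, so two of them coincide. Extending the corresponding segment of $(z_t)$ periodically gives $\gamma$.

For any such $\gamma$, the positions show that $\delta(\alpha,\gamma)=D-1$. Since $\gamma(0)$ is adjacent to $\beta(1)$ and $\beta(0)$, we have $a(\gamma,\beta)\le0$ and $a(\beta,\gamma)\le1$. As $[\gamma]\neq[\beta]$, this gives $\delta(\gamma,\beta)=1$. ∎

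Write $\beta\to\gamma$ if $a(\gamma,\beta)=0$ and $a(\beta,\gamma)=1$. Whenever $\delta(\beta,\gamma)=1$, this can be arranged by shifting $\gamma$. If $\beta\to\gamma$, then $\gamma\to\beta^+$, where $\beta^+(t)=\beta(t+1)$.

**Lemma 9.** *If $\beta\to\gamma$, then $\gamma(t)$ is adjacent to every vertex of $L_t(\beta)\cup L_{t+1}(\beta)$, and $L_t(\beta)$ is a clique.*

*Proof.* With base axis $\beta$, the vertex $\gamma(t)$ has position $(t+1,t)$. By Lemma 8 the set $Z_{t-1}(\gamma)$ is nonempty. Its elements have position $(t,t)$, so $\gamma(t)$ has a neighbour in $L_t(\beta)$.

Now take $\gamma$ as base axis. By Lemma 7 and (5), the vertices of $L_t(\beta)$ have position $(t,t-1)$, and those of $L_{t+1}(\beta)$ have position $(t+1,t)$. The vertex $\gamma(t)$ has position $(t,t)$. Applying (P) along the connected bipartite graph of Lemma 7 proves the first claim.

Finally, $L_t(\beta)\subseteq\pi_{b^-_\beta}(\gamma(t))$, which is a clique. ∎

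**Proposition 10.** *The graph $Y$ is connected and chordal, and its cliques have at most $d+1$ vertices. If $Y$ has more than one vertex, then all layers of all axes are finite.*

*Proof.* Connectedness and the last assertion follow from Lemmas 8 and 9.

Let $[\beta],[\gamma_1],\dots,[\gamma_r]$ be a clique, with $\beta\to\gamma_i$ for all $i$. The triangle inequality gives $a(\gamma_i,\gamma_j)\le1$. So for $i\ne j$, either $\gamma_i\to\gamma_j$ or $\gamma_j\to\gamma_i$. By Lemma 9, the vertices $\beta(0),\gamma_1(0),\dots,\gamma_r(0)$ are pairwise adjacent. Hence $r\le d$.

For chordality, fix a base axis $\alpha$. A *parent* of $[\beta]\ne[\alpha]$ is a neighbour in $Y$ that is closer to $[\alpha]$. The parents of $[\beta]$ are exactly the classes of axes $\gamma$ with $\gamma(t)\in Z_t(\beta)$ for all $t$. One direction is Lemma 8. Conversely, if $[\gamma]$ is a parent and $\beta\to\gamma$, then Lemma 9 gives
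$$b^-(\gamma(t))\ge b^-(\beta(t)),\qquad b^+(\gamma(t))\ge b^+(\beta(t))-1.$$
Both are equalities, because $\delta(\alpha,\gamma)=\delta(\alpha,\beta)-1$. We deduce two facts.

*Distinct parents of $[\beta]$ are adjacent.* Let $\gamma(t),\gamma'(t)\in Z_t(\beta)$ for all $t$. Then $\gamma(t)\simeq\gamma'(t)$, so $a(\gamma,\gamma')$ and $a(\gamma',\gamma)$ are at most $1$. By (Q), either $\gamma(0)\simeq\gamma'(1)$ or $\gamma'(0)\simeq\gamma(1)$. So one of these two numbers is at most $0$, and $\delta(\gamma,\gamma')\le1$.

*Adjacent classes equidistant from $[\alpha]$ have the same parents.* Let $\beta\to\beta'$ represent them. The vertex $\beta'(0)$ is adjacent to $\beta(0)$ and $\beta(1)$, and the difference of the two coordinates is the same at all three vertices. So $P(\beta'(0))$ equals $P(\beta(0))$ or $P(\beta(1))$. Replacing $(\beta,\beta')$ by $(\beta',\beta^+)$ if necessary, assume the former. Applying (P) along the path $\beta(t),\beta(t+1),\beta'(t),\beta'(t+1)$ gives $Z_t(\beta)=Z_t(\beta')$.

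Now suppose $Y$ has a hole, and choose $[\alpha]$ on it. Take consecutive vertices $y_0,y_1,y_2$ of the hole, with $y_1$ farthest from $[\alpha]$ and $y_0$ a parent of $y_1$. Either $y_2$ is another parent of $y_1$, or it is as far from $[\alpha]$ as $y_1$ is. In both cases $y_0$ is adjacent to $y_2$, a contradiction. ∎

## 5. Commensurators

**Lemma 11.** *Let a group $H$ act on a connected chordal graph $\Gamma$ with cliques of bounded size. Suppose that all vertex stabilisers are commensurable with a fixed subgroup $A$. Then $H$ acts on a tree with all stabilisers commensurable with $A$.*

*Proof.* A *$k$-clique* is a clique with $k$ vertices. A *$k$-class* is a class of $k$-cliques under the equivalence relation generated by lying in a common clique. For $k\ge1$, let $F_k(\Gamma)$ be the bipartite graph on the $k$-cliques and the $(k+1)$-classes, in which $\sigma$ is joined to $c'$ if some member of $c'$ contains $\sigma$. Its components correspond to the $k$-classes.

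We claim that $F_k(\Gamma)$ is a forest. A cycle in it is witnessed by finitely many vertices of $\Gamma$, so it suffices to treat finite, possibly disconnected, chordal graphs. By [Di], such a graph has a vertex $v$ whose closed neighbourhood $Q$ is a clique. Compare $F_k(\Gamma)$ with $F_k(\Gamma-v)$.

- If $|Q|\le k$, at most an isolated vertex is added.
- If $|Q|=k+1$, a new class $\{Q\}$ is joined to the old clique $Q-v$ and to new leaves.
- If $|Q|\ge k+2$, the new $(k+1)$-cliques join the old class containing the $(k+1)$-subsets of $Q-v$. No old classes merge, and the new $k$-cliques are attached as leaves.

The claim follows by induction on the number of vertices.

We now show, by downward induction on $k$, that the stabiliser $H_c$ of each $k$-class $c$ acts on a tree $T_c$ with stabilisers commensurable with $A$. For large $k$ there are no classes.

The group $H_c$ acts on the component $F$ of $F_k(\Gamma)$ corresponding to $c$. Stabilisers of cliques, setwise or pointwise, are commensurable with $A$. So are the edge stabilisers of $F$: each contains the pointwise stabiliser of a $(k+1)$-clique and lies in the stabiliser of a $k$-clique.

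If $c'$ is a $(k+1)$-class in $F$, then $H_{c'}$ acts on $T_{c'}$ by induction. The stabiliser of any edge of $F$ at $c'$ has a finite orbit in $T_{c'}$, so it fixes a vertex there. We may therefore equivariantly replace each $c'$ by a copy of $T_{c'}$, attaching the incident edges at such fixed vertices. The resulting tree is $T_c$.

Since $\Gamma$ is connected, there is a single $1$-class, and its stabiliser is $H$. ∎

*Proof of Theorem 3.* By properness $h$ stabilises no simplex, so Section 4 applies.

Let $g\in N$. Translation length is invariant under conjugation, and $\tau(h)>0$. Hence $gh^ng^{-1}=h^{\epsilon(g)n}$ for some $n\ge1$ and some sign $\epsilon(g)$. The map $\epsilon:N\to\{\pm1\}$ is a homomorphism.

The formula $(g\alpha)(t)=g\big(\alpha(\epsilon(g)t)\big)$ defines an action of $N$ on the set of axes. It preserves $\delta$, so $N$ acts on $Y$. Moreover $gL_t(\alpha)=L_{\epsilon(g)t}(g\alpha)$. So the stabiliser $N_{[\alpha]}$ permutes the layers of $\alpha$ through a homomorphism
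$$\rho:N_{[\alpha]}\to\mathrm{Isom}(\mathbb Z)=D_\infty .$$
Some power of $h$ lies in $N_{[\alpha]}$ and maps to a nontrivial translation. The kernel of $\rho$ acts on $L_0(\alpha)$ with finite stabilisers.

Suppose $Y$ has more than one vertex. By Proposition 10, every $L_0(\alpha)$ is finite, so $\ker\rho$ is finite. Thus every $N_{[\alpha]}$ is commensurable with $\langle h\rangle$. Lemma 11 applied to $Y$ gives (a).

If $Y$ is a single vertex, then $N=N_{[\alpha]}$. By Lemma 7, we may apply Lemma 11 with $A=1$ to the action of $\ker\rho$ on $L_0(\alpha)$. This gives (b). ∎

## 6. Classifying spaces

Keep the notation of Theorem 3. Let $\mathcal G[h]$ be the family of subgroups of $N$ that are finite or commensurable with $\langle h\rangle$. Let $N_i$ be the normaliser of $\langle h^{i!}\rangle$. Then $N$ is the increasing union of the $N_i$.

**Proposition 12.** *Each $N_i$ acts on a tree $T_i$ with stabilisers commensurable with $\langle h\rangle$. Moreover*
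$$\mathrm{gd}_{\rm fin}N\le2,\qquad \mathrm{gd}_{\mathcal G[h]}N\le2 .$$

*Proof.* Let $\mathcal T$ be the class of groups acting on a tree with finite stabilisers. By Dunwoody's theorem [Du], these are the groups of rational cohomological dimension at most $1$. So $\mathcal T$ is closed under subgroups and finite-index overgroups.

In case (a) of Theorem 3, take $T_i$ to be the given tree. In case (b), the group $N_i\cap\ker\rho$ embeds with finite index in $N_i/\langle h^{i!}\rangle$. This quotient therefore lies in $\mathcal T$, which gives $T_i$.

Every subgroup of $N_i$ belonging to $\mathcal G[h]$ has a finite orbit in $T_i$, so its fixed set is a nonempty subtree. Thus $T_i$ is a model for $E_{\mathcal G[h]\cap N_i}N_i$. Choose cellular $N_i$-maps $T_i\to T_{i+1}$. The mapping telescope of
$$N\times_{N_1}T_1\to N\times_{N_2}T_2\to\cdots$$
is a $2$-dimensional model for $E_{\mathcal G[h]}N$, as in [LW, Section 4]. Indeed, let $V\in\mathcal G[h]$. Its fixed set at stage $i$ is a disjoint union of trees, indexed by the cosets $gN_i$ with $g^{-1}Vg\le N_i$. This set of cosets is eventually nonempty, because $V$ is finitely generated, and any two of the cosets eventually merge.

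It remains to bound $\mathrm{gd}_{\rm fin}N$. In both cases $N$ acts on a tree $T$ with all stabilisers in $\mathcal T$. In case (a) use the given tree. In case (b) use the subdivided line, whose stabilisers contain $\ker\rho$ with index at most $2$.

Form the usual tree of spaces over $T$. Replace each vertex $v$ by a tree on which $N_v$ acts with finite stabilisers. Replace each edge $e$ by the product of $[0,1]$ with such a tree for $N_e$, and glue by equivariant cellular maps. The result is $2$-dimensional and has finite stabilisers. The fixed set of a finite subgroup $F$ is a tree of contractible spaces over the nonempty subtree $T^F$, so it is contractible. ∎

### Proof of Theorem 1

**Part 1.** Let $\langle h\rangle$ range over representatives of the $G$-orbits of commensurability classes of infinite cyclic subgroups. By [LW, Theorem 2.3], the pushout of
$$\coprod_h G\times_{N_G[h]}E_{\mathcal G[h]}N_G[h]\ \longleftarrow\ \coprod_h G\times_{N_G[h]}E_{\rm fin}N_G[h]\ \longrightarrow\ E_{\rm fin}G$$
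is a model for $E_{\rm vc}G$, provided that the right map is a cellular $G$-map and the left map is induced by inclusions of $N_G[h]$-CW-complexes.

Use the models of Proposition 12, and make the left map an inclusion by passing to mapping cylinders. These have dimension at most $3$. So from any model $E$ for $E_{\rm fin}G$ we obtain a model $E'\supseteq E$ for $E_{\rm vc}G$ by attaching cells of dimension at most $3$.

**Part 2.** Let $M$ be a Bredon coefficient system for the family vc. By the exact sequence of the pair $(E',E)$, the restriction
$$H^n_G(E';M)\to H^n_G(E;M)$$
is injective for $n\ge4$ and surjective for $n\ge3$. Every coefficient system for fin extends to vc, by assigning $0$ to orbits with infinite stabiliser. Therefore
$$\mathrm{cd}_{\rm vc}G\le\max\{3,\mathrm{cd}_{\rm fin}G\},\qquad \mathrm{cd}_{\rm fin}G\le\max\{2,\mathrm{cd}_{\rm vc}G\}.\tag{6}$$

Either hypothesis of Part 2 gives $\mathrm{cd}_{\rm vc}G\ge3$. If $\mathrm{cd}_{\rm fin}G\ge3$, this follows from (6). If $\mathbb Z^2\le G$, it follows from $\mathrm{cd}_{\rm vc}\mathbb Z^2=3$, which holds because the orbit space of $E_{\rm vc}\mathbb Z^2$ has nonzero third homology [JL]. Now (6) gives $\mathrm{cd}_{\rm vc}G=\max\{3,\mathrm{cd}_{\rm fin}G\}$, and (1) gives the stated equalities.

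**Part 3.** We first show that $N=N_G[h]$ is virtually cyclic for every $h$ of infinite order.

If some $g\in N_i$ had no fixed point in $T_i$, then $g^2$ and $h^{i!}$ would generate $\mathbb Z^2$. So every element of $N_i$ has a fixed point, and hence so does every finitely generated subgroup [Se, I.6.5]. Thus $N$ is locally virtually cyclic.

Let $N^+=\ker\epsilon$. A finitely generated subgroup of $N^+$ containing $h$ is virtually cyclic with infinite centre. It therefore has a unique homomorphism to $\mathbb Q$ sending $h$ to $\tau(h)$, and the kernel is finite. These maps combine to a homomorphism $\chi:N^+\to\mathbb Q$. Its kernel is locally finite, hence finite. Every $g\in N^+$ has a positive power in $\langle h\rangle$, so $|\chi(g)|=\tau(g)$. By (4), the image of $\chi$ lies in $\frac1{d!}\mathbb Z$. So $N$ is virtually cyclic.

In the pushout we may now take $E_{\rm fin}N$ to be a line and $E_{\mathcal G[h]}N$ to be a point. Then only cells of dimension at most $2$ are attached, so $\mathrm{cd}_{\rm vc}G\le\max\{2,\mathrm{cd}_{\rm fin}G\}$.

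By (6), it remains to exclude $\mathrm{cd}_{\rm vc}G\le1$. By Degrijse's theorem [De, Main Theorem], such a group is locally virtually cyclic. If $G$ is torsion, it is then locally finite, hence finite. Otherwise $G=N_G[h]$ for some $h$ of infinite order. In both cases $G$ is virtually cyclic, contrary to the hypothesis. ∎

### Proof of Corollary 2

By Theorem 1, it suffices for the upper bound to show that $X^F$ is contractible for every finite $F\le G$. The barycentric subdivision of $X$ is then a $d$-dimensional model for $E_{\rm fin}G$. For locally finite weakly systolic $X$, this is [CO, Theorem E].

Let $X$ be any finite-dimensional systolic complex. We reduce to the locally finite case by a standard covering argument. Any compact subset of $X$ lies in a nonempty finite connected full $F$-invariant subcomplex $X_0$. Choose a larger such subcomplex $X_1$ with $\pi_1X_0\to\pi_1X_1$ trivial. Full subcomplexes inherit the local condition defining systolicity, so the universal cover $\widetilde X_1$ is systolic and locally finite.

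Fix a lift $s:X_0\to\widetilde X_1$. Each $g\in F$ has a unique lift $\tilde g$ to $\widetilde X_1$ with $\tilde gs=sg$, and these lifts define an action of $F$. The set $\widetilde X_1^F$ is contractible by [CO, Theorem E], and it maps to $X^F$, so $X^F\ne\emptyset$. The inclusion $X_0^F\to X^F$ factors through $\widetilde X_1^F$. Hence every compact subset of $X^F$ contracts in $X^F$, and $X^F$ is contractible.

For sharpness when $d=2$, let $\mathbb Z^2$ act on the equilaterally triangulated plane. For $d\ge3$, Januszkiewicz and Świątkowski [JS, Section 19] construct compact orientable $d$-dimensional pseudomanifolds with systolic universal cover. Their fundamental groups have cohomological dimension $d$, so $\mathrm{gd}_{\rm vc}=d$ by Part 2 of Theorem 1. ∎
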